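\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage[margin=2.5cm]{geometry}

\def\s#1#2{\langle #1 , #2 \rangle}
\def\H{{\mathbb H}}
\def\F{{\mathfrak F}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\G{{\Gamma}}
\def\GH{{\G \backslash \H}}
\def\g{{\gamma}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\doh{{\mathcal D}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Kernels of $L$-functions and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We give a short proof of the formula of Diamantis and O'Sullivan for the inner product of two kernels of $L$-functions. It comes from the double Mellin transform of a theta series identity, which in turn follows from the mean value property of holomorphic functions. The proof needs no Fourier expansions of Eisenstein series, Bessel or beta integrals, Maass operators or Euler products.
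\end{abstract}

\section{Introduction}
\subsection{Background}
Fix an even integer $k \gqs 4$ and let $S_k$ be the space of weight $k$ cusp forms
$$
f(z)=\sum_{n=1}^\infty a_f(n) e^{2\pi i n z} \qquad (z=x+iy \in \H)
$$
for $\G=\mathrm{PSL}_2(\Z)$. The completed $L$-function of $f$ is the entire function
\begin{equation}\label{lstar}
L^*(f,s):=\int_0^\infty f(iy)\, y^{s} \, \frac{dy}{y}.
\end{equation}
Write $d\mu z=y^{-2}\,dx\,dy$ and $\s{f}{g}:=\int_{\GH} y^k f(z)\overline{g(z)} \, d\mu z$. For each $s \in \C$, the kernel $\doh_k(\cdot,s) \in S_k$ is determined by
\begin{equation}\label{kernel}
\s{\doh_k(\cdot,s)}{f}=L^*(\overline f,s) \qquad (f \in S_k),
\end{equation}
where $\overline f$ is the cusp form with coefficients $\overline{a_f(n)}$.

Kohnen and Zagier \cite{KZ} evaluated $\s{\doh_k(\cdot,s)}{\doh_k(\cdot,w)}$ in terms of Bernoulli numbers for integers $1\lqs s,w \lqs k-1$ of opposite parity. Diamantis and O'Sullivan \cite{DO1} found a formula valid for all complex $s$ and $w$, and derived from it an extension of the Kohnen--Zagier result as well as Manin's Periods Theorem. Their formula involves the Poincar\'e and Eisenstein series
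\begin{align*}
P_l(z)&:=\sum_{\g \in \G_\infty \backslash \G} \frac{e^{2\pi i l \g z}}{j(\g,z)^k},\\
E^*_\kappa(z,u)&:=\pi^{-u}\G(u+\kappa/2)\zeta(2u)\sum_{\g \in \G_\infty \backslash \G} \Im(\g z)^u \left(\frac{j(\g,z)}{|j(\g,z)|}\right)^{-\kappa}.
\end{align*}
Here $\G_\infty$ is the group of integer translations, $j(\g,z)=cz+d$ when $\g$ has bottom row $(c,d)$, and $\kappa$ always denotes an even non-negative integer. The Eisenstein series converges for $\Re u>1$ and is defined elsewhere by continuation.

\subsection{Statement of main results}
Our purpose is to give a simpler proof of the main theorem of \cite{DO1}.

\begin{theorem}\label{main} {\rm \cite[Theorem 1.2]{DO1}}
Let $l \gqs 1$ and let $k=k_1+k_2$ with $k_1,k_2$ even and non-negative. Given any $s,w \in \C$, define $u,v$ by
\begin{equation}\label{uv}
2u=s+w-k+1, \qquad 2v=-s+w+1.
\end{equation}
Then
\begin{equation}\label{maineq}
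2\pi^{k/2}\G(k-1)\Bigl\langle T_l \doh_k(\cdot,s),\doh_k(\cdot,\overline w)\Bigr\rangle
=(-1)^{k_2/2}(4\pi l)^{k-1}\Bigl\langle P_l,\, y^{-k/2}E^*_{k_1}(\cdot,\overline u)E^*_{k_2}(\cdot,\overline v)\Bigr\rangle,
\end{equation}
where $T_l$ is the $l$th Hecke operator.
\end{theorem}

The series $E^*_0$ has poles at $0$ and $1$. At such points the right side of (\ref{maineq}) means its limit, and the proof shows that the limit exists.

We deduce Theorem \ref{main} from an identity with no complex parameters. For $t>0$ put
\begin{equation}\label{theta}
\vartheta_\kappa(z,t):=\frac12\sum_{(c,d)\in\Z^2\setminus\{0\}} (cz+d)^\kappa\, e^{-\pi t|cz+d|^2/y},
\end{equation}
and let $\mathcal B_k$ be the set of Hecke eigenforms in $S_k$ with $a_f(1)=1$.

\begin{theorem}\label{thetathm}
Let $k_1,k_2$ be as above. For $f \in \mathcal B_k$ and all real $p,q>0$,
\begin{equation}\label{thetaeq}
\int_{\GH} f(z)\,\vartheta_{k_1}(z,pq)\,\vartheta_{k_2}(z,p/q)\, d\mu z=\frac{(iq)^{k_2}}{p}\, f(ip)\,f(iq).
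\end{equation}
\end{theorem}

This is proved in section \ref{two}. After unfolding, each term on the left is the integral over $\H$ of a holomorphic function against a radial weight, so it is given by the value of that function at the center. These values add up to Hecke operators. In section \ref{three} we take Mellin transforms in $p$ and $q$. They turn the theta series into Eisenstein series and $f(ip)f(iq)$ into $L^*(f,w)L^*(f,s)$, giving the product formula of Proposition \ref{product}.

\vskip 3mm
That formula is \cite[Proposition 2.1]{DO1}, and it extends identities of Rankin \cite{Ra} and Zagier \cite{Za}. It carries all the difficulty of Theorem \ref{main}: what remains is a short expansion in eigenforms, which we take over from \cite{DO1}. Diamantis and O'Sullivan first prove the product formula for $k_2=0$ by the Rankin--Selberg method. This requires the Fourier expansion of $E_0^*$, the Mellin transform of $e^{-y}K_\nu(y)$, and an Euler product factorization of $\sum a_f(n)\sigma_{2v-1}(n)n^{-w}$. They then reach the other pairs $(k_1,k_2)$ by moving Maass operators across the inner product. In our proof, Lemma \ref{mean} and the definition of $T_n$ replace these four ingredients, and all pairs $(k_1,k_2)$ are treated together.

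The argument closest to ours is due to Khuri-Makdisi and Raji \cite[Propositions 2.2 and 2.5]{KR}. Working with positive weights on $\G(N)$, they unfold along both Eisenstein series, an idea that we also use. In level one their sum can be grouped into Hecke operators, as is done for double Eisenstein series in \cite[\S 5.1]{DO2}, and this gives a second route to the product formula. Their integrals over $\H$ contain complex powers of $|z|$ and $y$. They are evaluated by rotating a contour for a restricted range of exponents, computing a beta integral with Plancherel's theorem, and continuing in the exponents. Our observation is that this evaluation is unnecessary when the unfolding is done before the Mellin transforms. There are then no gamma factors to match either.

The tools themselves are familiar. Unfolding a Gaussian sum over pairs of lattice vectors is the method of orbits of Dixon, Kaplunovsky and Louis \cite{DKL}; see \cite[\S 2.2.3]{AFP} for its link with Hecke operators. That a theta integral of an eigenform factors into two of its values is known from Shimizu's correspondence \cite{Sh}, made explicit by Watson \cite[Theorem 1]{Wa}, and Theorem \ref{thetathm} should be viewed as an elementary identity of this type. Lemma \ref{mean} is a simple case of Selberg's principle for point-pair invariants \cite{Se}. None of these results is assumed below.

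\section{Theta series and Hecke operators}\label{two}
\subsection{Basic properties}
We use the following standard facts, found in \cite[Chapters 3 and 6]{Iw}. The Hecke operators are given by
\begin{equation}\label{hecke}
(T_nf)(z)=\frac1n\sum_{\substack{ac=n\\ a,c\gqs 1}} a^k\sum_{b \bmod c} f\left(\frac{az+b}{c}\right).
\end{equation}
The set $\mathcal B_k$ is an orthogonal basis of $S_k$, and each $f\in\mathcal B_k$ has real coefficients and satisfies $T_nf=a_f(n)f$. Finally, $P_l \in S_k$ and
\begin{equation}\label{pet}
\s{f}{P_l}=\frac{\G(k-1)}{(4\pi l)^{k-1}}\,a_f(l) \qquad (f \in S_k).
\end{equation}

Taking out $a=\gcd(c,d)$ in (\ref{theta}) and using $\Im(\g z)=y/|j(\g,z)|^2$ gives
\begin{equation}\label{cosets}
\vartheta_\kappa(z,t)=\sum_{\g\in\G_\infty\backslash\G} j(\g,z)^\kappa\sum_{a=1}^\infty a^\kappa e^{-\pi t a^2/\Im(\g z)}.
\end{equation}
In particular $\vartheta_\kappa(\g z,t)=j(\g,z)^{-\kappa}\vartheta_\kappa(z,t)$, so the integrand in (\ref{thetaeq}) is $\G$-invariant.

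One estimate settles all questions of convergence. On the fundamental domain $\F=\{z\in\H: |z|\gqs 1,\ |x|\lqs 1/2\}$ we have $|cz+d|^2\gqs (c^2+d^2)/2$. Fix $A>1$. Since $e^{-X}\ll X^{-A-\kappa/2}$ for $X>0$, and $\sum (c^2+d^2)^{-A}$ converges,
\begin{equation}\label{bound}
\sum_{(c,d)\neq(0,0)} |cz+d|^\kappa e^{-\pi t|cz+d|^2/y}\ \ll_{A,\kappa}\ (y/t)^{A+\kappa/2} \qquad (z\in\F,\ t>0).
\end{equation}

\subsection{A mean value formula}
\begin{lemma}\label{mean}
Let $h$ be holomorphic on $\H$ and let $t>0$. If the integral converges absolutely, then
$$
\int_\H h(\tau)\exp\left(-\pi t\,\frac{|\tau|^2+1}{\Im\tau}\right) d\mu\tau=h(i)\,\frac{e^{-2\pi t}}{t}.
$$
\end{lemma}
\begin{proof}
Pass to the unit disc by writing $(\tau-i)/(\tau+i)=re^{i\phi}$. Then
$$
X:=\frac{|\tau|^2+1}{2\Im\tau}=\frac{1+r^2}{1-r^2}, \qquad d\mu\tau=\frac{4r\,dr\,d\phi}{(1-r^2)^2}=dX\,d\phi.
$$
The mean of $h$ over $\phi$ is $h(i)$ for every $r$, so the integral equals $2\pi h(i)\int_1^\infty e^{-2\pi tX}\,dX$.
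\end{proof}

\subsection{Proof of Theorem \ref{thetathm}}
\begin{proof}
Let $I$ be the left side of (\ref{thetaeq}). By (\ref{bound}) and the exponential decay of $f$ on $\F$, it stays finite when $f$ and all terms of both theta series are replaced by their absolute values. Hence the sums and integrals below converge absolutely and may be rearranged.

The function $f(z)\vartheta_{k_2}(z,p/q)$ has weight $k_1$, so unfolding $\vartheta_{k_1}$ with (\ref{cosets}) gives
$$
I=\sum_{a=1}^\infty a^{k_1}\int_{0\lqs x<1} f(z)\,\vartheta_{k_2}(z,p/q)\,e^{-\pi pqa^2/y}\,d\mu z.
$$
Insert (\ref{theta}) for $\vartheta_{k_2}$, writing $d=-b$. The terms with $c=0$ do not depend on $x$, so they contribute nothing because $\int_0^1 f(x+iy)\,dx=0$. The terms with $c<0$ repeat those with $c>0$. Therefore
$$
I=\sum_{a,c\gqs1}\ \sum_{b\in\Z} a^{k_1}\int_{0\lqs x<1} f(z)\,(cz-b)^{k_2}\exp\left(-\pi p\,\frac{|cz-b|^2+a^2q^2}{qy}\right)d\mu z.
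$$
Substitute $z=(aq\tau+b)/c$. This preserves $d\mu$, and the region of integration becomes the strip $0\lqs aq\Re\tau+b<c$. As $b$ runs through a residue class modulo $c$, these strips tile $\H$ while $f((aq\tau+b)/c)$ is unchanged. Thus
$$
I=\sum_{a,c\gqs1} a^{k}\sum_{b \bmod c}\ \int_\H f\left(\frac{aq\tau+b}{c}\right)(q\tau)^{k_2}\exp\left(-\pi acp\,\frac{|\tau|^2+1}{\Im\tau}\right)d\mu\tau.
$$
Apply Lemma \ref{mean} with $t=acp$, and collect the terms with $ac=n$ using (\ref{hecke}):
\begin{equation}\label{general}
I=\frac{(iq)^{k_2}}{p}\sum_{n=1}^\infty (T_nf)(iq)\,e^{-2\pi np}.
\end{equation}
Since $T_nf=a_f(n)f$, the last sum is $f(iq)f(ip)$.
\end{proof}

\noindent
{\bf Remark.} Formula (\ref{general}) holds for every $f\in S_k$. The splitting $k=k_1+k_2$ enters only through the factor $(q\tau)^{k_2}$, and the sign $(-1)^{k_2/2}$ in Theorem \ref{main} is the value of $\tau^{k_2}$ at the center $\tau=i$.

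\section{Mellin transforms and the kernel $\doh_k$}\label{three}
\subsection{From theta series to Eisenstein series}
Integrating (\ref{cosets}) term by term with Euler's integral for the gamma function, we obtain
\begin{equation}\label{mellin}
y^{\kappa/2}\,\overline{E^*_\kappa(z,\overline u)}=\pi^{\kappa/2}\int_0^\infty \vartheta_\kappa(z,t)\,t^{u+\kappa/2}\,\frac{dt}{t} \qquad (\Re u>1).
\end{equation}
The integral of the absolute value here is bounded by a power of $y$ on $\F$. To see this, use (\ref{bound}) with $1<A<\Re u$ for $t\lqs1$ and with $A>\Re u$ for $t\gqs1$.

The statement of Theorem \ref{main} presupposes the continuation of $E^*_\kappa$. We include the classical argument of Riemann and Hecke, to make clear that no Fourier expansion is needed for this either.

\begin{lemma}\label{cont}
The series $E^*_\kappa(z,u)$ continues holomorphically to all $u\in\C$, apart from simple poles at $u=0,1$ when $\kappa=0$. For $u$ in a compact set avoiding the poles, it is $O(y^A)$ on $\F$ for some $A$, uniformly in $u$.
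\end{lemma}
\begin{proof}
The lattice $(\Z z+\Z)/\sqrt y\subset\C$ is self-dual for the pairing $e^{2\pi i\Im(\xi\overline\eta)}$. The Fourier transform of $\xi^\kappa e^{-\pi t|\xi|^2}$ for this pairing is $t^{-\kappa-1}\eta^\kappa e^{-\pi|\eta|^2/t}$, as one sees by differentiating the case $\kappa=0$ in $\overline\eta$. Poisson summation gives
$$
\vartheta_\kappa(z,1/t)+\tfrac12\delta_{\kappa,0}=t^{\kappa+1}\bigl(\vartheta_\kappa(z,t)+\tfrac12\delta_{\kappa,0}\bigr),
$$
so the integral in (\ref{mellin}) equals
$$
\int_1^\infty \vartheta_\kappa(z,t)\,(t^u+t^{1-u})\,t^{\kappa/2}\,\frac{dt}{t}+\frac{\delta_{\kappa,0}}{2u(u-1)}.
$$
Both claims now follow from (\ref{bound}) with $A$ large.
\end{proof}

\subsection{The product formula}
\begin{prop}\label{product}
With the notation of Theorem \ref{main}, every $f\in\mathcal B_k$ satisfies
\begin{equation}\label{producteq}
\Bigl\langle f,\,y^{-k/2}E^*_{k_1}(\cdot,\overline u)E^*_{k_2}(\cdot,\overline v)\Bigr\rangle=(-1)^{k_2/2}\,2\pi^{k/2}L^*(f,s)L^*(f,w).
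\end{equation}
\end{prop}
\begin{proof}
Suppose first that $\Re u,\Re v>1$. By (\ref{mellin}), the bound following it and Fubini's theorem, the left side is
$$
\pi^{k/2}\int_0^\infty\!\!\int_0^\infty\left(\int_{\F} f(z)\,\vartheta_{k_1}(z,t_1)\,\vartheta_{k_2}(z,t_2)\,d\mu z\right)t_1^{u+k_1/2}\,t_2^{v+k_2/2}\,\frac{dt_1\,dt_2}{t_1t_2}.
$$
Put $t_1=pq$ and $t_2=p/q$. By (\ref{uv}),
$$
t_1^{u+k_1/2}\,t_2^{v+k_2/2}\,\frac{dt_1\,dt_2}{t_1t_2}=2\,p^{w+1}q^{s-k_2}\,\frac{dp\,dq}{pq}.
$$
Theorem \ref{thetathm} turns the expression into
$$
2\pi^{k/2}\,i^{k_2}\int_0^\infty f(ip)\,p^w\,\frac{dp}{p}\int_0^\infty f(iq)\,q^s\,\frac{dq}{q},
$$
which is the right side of (\ref{producteq}) by (\ref{lstar}).

By Lemma \ref{cont} and the decay of $f$, the left side of (\ref{producteq}) is holomorphic in $(u,v)\in\C^2$, except possibly on the lines $u=0,1$ if $k_1=0$ and $v=0,1$ if $k_2=0$. The complement of these lines is connected and the right side is entire. Hence the identity holds throughout the complement, and the singularities on the lines are removable.
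\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
As in \cite[\S 2.2]{DO1}, expand in the basis $\mathcal B_k$. Its members have real coefficients, so (\ref{kernel}) and (\ref{pet}) give
$$
\doh_k(\cdot,s)=\sum_{f\in\mathcal B_k}\frac{L^*(f,s)}{\s{f}{f}}\,f, \qquad
(4\pi l)^{k-1}P_l=\G(k-1)\sum_{f\in\mathcal B_k}\frac{a_f(l)}{\s{f}{f}}\,f.
$$
Put the first expansion into the left side of (\ref{maineq}), noting that $\overline{L^*(f,\overline w)}=L^*(f,w)$. Put the second into the right side and apply Proposition \ref{product}. Both sides become
$$
2\pi^{k/2}\,\G(k-1)\sum_{f\in\mathcal B_k}\frac{a_f(l)\,L^*(f,s)\,L^*(f,w)}{\s{f}{f}},
$$
which proves (\ref{maineq}) for all $s,w\in\C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} C. Angelantonj, I. Florakis and B. Pioline. Threshold corrections, generalised prepotentials and Eichler integrals. arXiv:1502.00007.

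\bibitem{DO1} N. Diamantis and C. O'Sullivan. Kernels of $L$-functions of cusp forms. {\em Math. Ann.} 346 (2010), 897--929. arXiv:0904.2179.

\bibitem{DO2} N. Diamantis and C. O'Sullivan. Kernels for products of $L$-functions. {\em Algebra Number Theory} 7 (2013), 1883--1917. arXiv:1009.1067.

\bibitem{DKL} L. Dixon, V. Kaplunovsky and J. Louis. Moduli dependence of string loop corrections to gauge coupling constants. {\em Nuclear Phys. B} 355 (1991), 649--688.

\bibitem{Iw} H. Iwaniec. {\em Topics in Classical Automorphic Forms}. Graduate Studies in Mathematics 17, Amer. Math. Soc., 1997.

\bibitem{KR} K. Khuri-Makdisi and W. Raji. Periods of modular forms and identities between Eisenstein series. {\em Math. Ann.} 367 (2017), 165--183. arXiv:1402.1854.

\bibitem{KZ} W. Kohnen and D. Zagier. Modular forms with rational periods. In {\em Modular Forms (Durham, 1983)}, Horwood, 1984, 197--249.

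\bibitem{Ra} R. A. Rankin. The scalar product of modular forms. {\em Proc. London Math. Soc.} (3) 2 (1952), 198--217.

\bibitem{Se} A. Selberg. Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series. {\em J. Indian Math. Soc.} 20 (1956), 47--87.

\bibitem{Sh} H. Shimizu. Theta series and automorphic forms on $\mathrm{GL}_2$. {\em J. Math. Soc. Japan} 24 (1972), 638--683.

\bibitem{Wa} T. C. Watson. Rankin triple products and quantum chaos. arXiv:0810.0425.

\bibitem{Za} D. Zagier. Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields. In {\em Modular Functions of One Variable VI}, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
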